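\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\fun}{\mathcal{C}^{\infty}(T^* \mathbb{R}^N)}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the formula for the symbol\\ of a function of an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gracia--Saz expressed the Weyl symbol of $f(\wh{A})$, for a smooth function $f$, as a sum over graphs. We give a short proof of his formula. When the graphs are given one extra vertex, the chain rule shows that their sum obeys the law $(yf)(\wh{A})\,\wh{U}=f(\wh{A})\,(\wh{A}\,\wh{U})$, and this law determines the symbol. No iterated star product, remainder estimate or integral representation is needed.
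\end{abstract}


\section{Introduction.}

In this note we give a short proof of the main result of Gracia--Saz \cite{gs}. Suppose that $A$ is the Weyl symbol of a self--adjoint operator $\wh{A}$ on $L^2(\rr^N)$ and that $f$ is smooth. The result says that the symbol $B$ of $f(\wh{A})$, as a formal power series in $\hbar$, is
\begin{equation} \label{eq:main}
B \;=\; \sum_{\Gamma} \left( \frac{i \hbar}{2} \right)^E
\frac{c_\Gamma}{S_\Gamma} \; \lambda_\Gamma(A) \; \frac{f^{(V)}(A)}{V!} .
\end{equation}
Here $\Gamma$ runs through the graphs without isolated vertices, and $V$ and $E$ count its vertices and edges. The symbol $\lambda_\Gamma(A)$ is a contraction of derivatives of $A$ along the edges, $S_\Gamma$ counts the symmetries of $\Gamma$, and $c_\Gamma$ is a signed count of the orderings of its vertices (see \textsection \ref{sec:gra}).

The traditional way to find $B$ is to calculate the symbol of the resolvent order by order, as in \cite{voros,cdv,cargo}. Osborn and Molzahn \cite{om} obtained a graph expansion to all orders from a formula for the $n$--fold star product, a cluster expansion of $e^{\wh{A}}$ and a Fourier transform. The simplest earlier proof of \eqref{eq:main} that we know is the one in \cite[\textsection 4]{gs}. It combines three results:
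\begin{itemize}
\item A graph expansion of $C_1 \star \cdots \star C_n$, proved by induction on $n$.
\item An estimate: if $g$ vanishes to order $m$ at $A(z)$, then the symbol of $g(\wh{A})$ is $O(\hbar^{m/2})$ at $z$.
\item Charles' expansion \cite{charles} of $B(z)$ in star powers of $A-A(z)$.
\end{itemize}
A second proof is outlined in \cite[Appendix B]{gs}. There one checks that a graph sum is the star inverse of $\zeta-A$ and then applies the Helffer--Sj\"ostrand formula. The check is described as long and is left out.

We need none of these results. The reason a direct check is laborious is that, in $B \star A$, derivatives fall on the coefficients $f^{(V)}(A)$. We avoid this by proving a stronger formula, for $B \star U$, where $U$ is an arbitrary symbol placed at one extra vertex. Multiplying by $A$ now means replacing $U$ with $A \star U$, and no coefficient is differentiated. The proof has two steps:
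\begin{enumerate}
\item \emph{The graph sum satisfies an equation.} Replacing $U$ with $A \star U$ creates one new vertex, which is either isolated or not. These two cases are the two terms of the Leibniz rule for $y f(y)$.
\item \emph{The equation has only one solution.} This follows from writing $f(y)=f(a)+(y-a)g(y)$.
\end{enumerate}

Several ingredients are borrowed. Our notation for edges follows \cite{om}. The chain rule, which we apply once, is the step that is iterated in \cite[Lemma 1]{om} and \cite[Lemma 4.1]{gs}. Operator recursions of the type \eqref{eq:split}, and series of the type \eqref{eq:G}, are known from the commutator method of Agmon and Kannai \cite{ak,pol} and from Kantorovitz's noncommutative Taylor formula \cite{kan}. The division in step 2 is Hadamard's lemma, used as in the standard proof that derivations are vector fields. The removal of labels in \textsection \ref{sec:unl} is done as in \cite{gs}. What appears to be new is that the graph sums with an extra vertex satisfy such a recursion, and that this is enough to prove \eqref{eq:main} for smooth $f$.

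We fix the setting in \textsection \ref{sec:bac} and define the graphs in \textsection \ref{sec:gra}. The proof is in \textsection \ref{sec:main}. In \textsection \ref{sec:gen} we adapt it to several commuting operators and to other orderings. Appendix \ref{sec:app} supplies the check left out of \cite{gs}, and shows that the formal hypotheses can always be met.


\section{Background.} \label{sec:bac}

\subsection{The Moyal product.}

A \emph{symbol} is an element of $\fun[[\hbar]]$, with complex values allowed. We put $\eps := i\hbar/2$, write $z=(x,p)$ for a point of $T^*\rr^N$, and let
$J=\left( \begin{smallmatrix} 0 & I_N \\ -I_N & 0 \end{smallmatrix} \right)$.
On functions of several points $z_1,\ldots,z_n$ we have the commuting operators
\begin{equation*}
P_{jk} \;:=\; \sum_{\mu,\nu} J^{\mu\nu} \,
\frac{\partial}{\partial z_j^{\mu}} \, \frac{\partial}{\partial z_k^{\nu}} \;=\; -P_{kj} .
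\end{equation*}
If $Q$ is a differential operator in $z_1,\ldots,z_n$ with constant coefficients, or a power series in $\hbar$ of such operators, we abbreviate
\begin{equation*}
Q \langle C_1,\ldots,C_n \rangle (z) \;:=\;
Q \big( C_1(z_1) \cdots C_n(z_n) \big) \Big\vert_{z_1=\cdots=z_n=z} .
\end{equation*}
Under Weyl quantization, composition of operators corresponds to the \emph{Moyal product} \cite{gro,moyal}
\begin{equation} \label{eq:moyal}
C \star D \;=\; e^{\eps P_{12}} \langle C,D \rangle ,
\end{equation}
which is associative and has unit $1$.

\subsection{Spectral theorems.} \label{sec:st}

We work in the setting of \cite{gs}. Fix a symbol $A=A_0+\hbar A_1+\cdots$ with $A_0$ real, and an open interval $I \subseteq \rr$ containing the values of $A_0$. The coordinate on $I$ is called $y$. For $f \in \mathcal{C}^\infty(I)$, the pointwise composition $f(A)$ is the symbol $\sum_j f^{(j)}(A_0)(A-A_0)^j/j!$. It satisfies $(yf)(A)=A\,f(A)$.

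Let $\mathcal{A}$ be a real or complex algebra of smooth functions on $I$ that contains the polynomials. We assume that, for every $f \in \mathcal{A}$ and every value $a$ of $A_0$,
\begin{equation} \label{eq:had}
f(y) \;=\; f(a) + (y-a)\,g(y) \qquad \text{with } g \in \mathcal{A} .
\end{equation}
Since $g(y)=\int_0^1 f'(a+t(y-a))\,dt$, this holds for the algebra of all smooth functions, for the analytic functions, and for the functions all of whose derivatives have polynomial growth.

A spectral theorem is a morphism of algebras $f \mapsto f(\wh{A})$ that has the usual meaning on polynomials. Write $B_f$ for the symbol of $f(\wh{A})$. All we use is that $f \mapsto B_f$ is a linear map from $\mathcal{A}$ to symbols, and that
\begin{equation} \label{eq:hyp}
B_1 = 1, \qquad B_{yf} = B_f \star A .
\end{equation}
These assumptions are all used in the proofs of Lemmas 4.2 and 4.3 of \cite{gs}. As there, it is part of the setting that $f(\wh{A})$ has a symbol. Analytic conditions that guarantee this can be found in \cite{hr}.


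\section{Graphs.} \label{sec:gra}

The first two definitions are those of \cite{gs}, in our notation.

\begin{defin}
A \emph{labeled graph} $\Gamma$ with $n$ vertices and $E$ edges is a sequence $(e_1,\ldots,e_E)$ of two--element subsets of $\{1,\ldots,n\}$. A vertex is \emph{isolated} if it lies in no edge, and $\Gamma$ is \emph{reduced} if it has no isolated vertex. With $P_{\{j,k\}}:=P_{jk}$ for $j<k$, we set
\begin{equation*}
P_\Gamma := P_{e_1} \cdots P_{e_E}, \qquad
\lambda_\Gamma(A) := P_\Gamma \langle A,\ldots,A \rangle .
\end{equation*}
The empty graph is reduced, and has $\lambda_\Gamma(A)=1$.
\end{defin}

Thus a labeled graph is a word in the letters $P_{jk}$, and the exponential series reads
\begin{equation} \label{eq:M}
M_n \;:=\; \exp \Big( \eps \sum_{1 \leq j<k \leq n} P_{jk} \Big)
\;=\; \sum_{\substack{\text{labeled graphs } \Gamma \\ \text{with $n$ vertices}}}
\frac{\eps^E}{E!} \, P_\Gamma .
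\end{equation}

\begin{defin}
The group $\mathfrak{S}_V \times \mathfrak{S}_E$ acts on the labeled graphs with $V$ vertices and $E$ edges by renumbering both. A \emph{graph} is an orbit $[\Gamma]$, and $S_\Gamma$ is the order of the stabilizer of $\Gamma$. For $\sigma \in \mathfrak{S}_V$, let $\iota_\Gamma(\sigma)$ be the number of edges $\{j,k\}$ of $\Gamma$, counted with multiplicity, with $j<k$ and $\sigma(j)>\sigma(k)$. We set
\begin{equation*}
c_\Gamma := \sum_{\sigma \in \mathfrak{S}_V} (-1)^{\iota_\Gamma(\sigma)} .
\end{equation*}
\end{defin}

For example, the double edge $(\{1,2\},\{1,2\})$ has $S_\Gamma=4$ and $c_\Gamma=2$. The path $(\{1,2\},\{2,3\})$ has $S_\Gamma=2$ and $c_\Gamma=-2$.

We now add the extra vertex.

\begin{defin}
For $V \geq 0$ and a symbol $U$, let
\begin{equation*}
W_V(U) \;:=\; \sum_{\Gamma} \frac{\eps^E}{E!} \; P_\Gamma \langle A,\ldots,A,U \rangle ,
\end{equation*}
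where $\Gamma$ runs through the labeled graphs with $V+1$ vertices in which none of $1,\ldots,V$ is isolated. The last vertex, called the \emph{root}, may be isolated.
\end{defin}

In particular, $W_0(U)=U$. Every graph in $W_V$ has $E \geq V/2$, so for any $f \in \mathcal{C}^\infty(I)$ the series
\begin{equation} \label{eq:G}
G_f(U) \;:=\; \sum_{V=0}^{\infty} \frac{f^{(V)}(A)}{V!} \; W_V(U)
\end{equation}
has finitely many terms at each order in $\hbar$.


\section{Main result and proof.} \label{sec:main}

\begin{thm} \label{thm:main}
In the setting of \textsection \ref{sec:st}, we have $B_f \star U = G_f(U)$ for every $f \in \mathcal{A}$ and every symbol $U$. In particular, $B=B_f$ is given by \eqref{eq:main}, with one term for each reduced graph.
\end{thm}

By \eqref{eq:hyp} and associativity, the maps $T_f(U) := B_f \star U$ satisfy
\begin{equation} \label{eq:eq}
T_1(U) = U, \qquad T_{yf}(U) = T_f(A \star U) .
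\end{equation}
We show in \textsection \ref{sec:split} that the maps $G_f$ also satisfy \eqref{eq:eq}, and in \textsection \ref{sec:uni} that the two solutions coincide. In \textsection \ref{sec:unl} we set $U=1$.

\subsection{Splitting the root.} \label{sec:split}

\begin{lem} \label{lem:split}
For every $V \geq 0$ and every symbol $U$,
\begin{equation} \label{eq:split}
W_V(A \star U) \;=\; A \, W_V(U) \;+\; W_{V+1}(U) .
\end{equation}
\end{lem}

For $V=0$ this separates the Moyal series $A \star U$ into its first term $AU$ and the rest.

\begin{proof}
For a constant coefficient operator $Q$, let $[Q]_V$ be the sum of those monomials of $Q$ that differentiate each of $z_1,\ldots,z_V$ at least once. A monomial of $P_\Gamma$ differentiates $z_j$ once for every edge at $j$. So, by \eqref{eq:M},
\begin{equation*}
W_V(U) \;=\; [M_{V+1}]_V \langle A,\ldots,A,U \rangle .
\end{equation*}
Now replace $U(z_{V+1})$ with
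\begin{equation*}
(A \star U)(z_{V+1}) \;=\;
e^{\eps P_{V+1,V+2}} \big( A(z_{V+1}) \, U(z_{V+2}) \big) \Big\vert_{z_{V+2}=z_{V+1}} .
\end{equation*}
By the chain rule, applying $\partial_{z_{V+1}}$ after this restriction is the same as applying $\partial_{z_{V+1}}+\partial_{z_{V+2}}$ before it. So each $P_{j,V+1}$ becomes $P_{j,V+1}+P_{j,V+2}$. Together with the factor $e^{\eps P_{V+1,V+2}}$, this turns $M_{V+1}$ into $M_{V+2}$. Neither change affects the derivatives in $z_1,\ldots,z_V$. Hence
\begin{equation*}
W_V(A \star U) \;=\; [M_{V+2}]_V \langle A,\ldots,A,A,U \rangle .
\end{equation*}
The monomials that differentiate $z_{V+1}$ form $[M_{V+2}]_{V+1}$, and give $W_{V+1}(U)$. The others are obtained by setting $\partial_{z_{V+1}}=0$. They form $[M_{V+1}]_V$ in the variables $z_1,\ldots,z_V,z_{V+2}$, and give $A\,W_V(U)$.
\end{proof}

The Leibniz rule $(yf)^{(V)} = y f^{(V)} + V f^{(V-1)}$ and lemma \ref{lem:split} now yield
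\begin{equation} \label{eq:leib}
G_{yf}(U) \;=\; \sum_{V=0}^{\infty} \frac{f^{(V)}(A)}{V!}
\Big( A\,W_V(U) + W_{V+1}(U) \Big) \;=\; G_f(A \star U) .
\end{equation}
Also $G_1(U)=W_0(U)=U$. So $G$ satisfies \eqref{eq:eq}.

\subsection{Uniqueness.} \label{sec:uni}

In both $B_f \star U$ and $G_f(U)$, each derivative of $U$ comes with a factor of $\hbar$. So both have the form
\begin{equation} \label{eq:form}
T_f(U) \;=\; \sum_{k=0}^{\infty} \; \sum_{|\alpha| \leq k}
\hbar^k \, t_{k,\alpha}(f) \, \partial^\alpha U ,
\end{equation}
with linear maps $t_{k,\alpha} : \mathcal{A} \to \fun$.

\begin{lem} \label{lem:uni}
Equation \eqref{eq:eq} has at most one solution of the form \eqref{eq:form}.
\end{lem}

\begin{proof}
The difference $R$ of two solutions has the form \eqref{eq:form}, with coefficients $r_{k,\alpha}$, and satisfies $R_1=0$ and $R_{yf}(U)=R_f(A \star U)$. Suppose that $R \neq 0$. Among the nonzero maps $r_{k,\alpha}$, choose one with $k$ minimal and, for this $k$, with $|\alpha|$ maximal. Call it $r$. Since $A \star U = A_0 U + O(\hbar)$, comparing the coefficients of $\hbar^k \partial^\alpha U$ gives
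\begin{equation*}
r(1)=0, \qquad r(yf) = A_0 \, r(f) .
\end{equation*}
Given $f \in \mathcal{A}$ and a point $z$, use \eqref{eq:had} with $a=A_0(z)$. Then $r(f)=(A_0-a)\,r(g)$, which vanishes at $z$. Hence $r=0$, a contradiction.
\end{proof}

This proves that $B_f \star U = G_f(U)$.

\subsection{Removing the root and the labels.} \label{sec:unl}

Take $U=1$. An edge at the root now differentiates a constant, so only the graphs with an isolated root contribute. Erasing the root, we get
\begin{equation} \label{eq:lab}
B_f \;=\; G_f(1) \;=\;
\sum_{\substack{\text{reduced labeled} \\ \text{graphs } \Gamma}}
\frac{\eps^E}{E!} \; \lambda_\Gamma(A) \; \frac{f^{(V)}(A)}{V!} .
\end{equation}
Since $P_{kj}=-P_{jk}$, renumbering $\Gamma$ by $(\sigma,\tau) \in \mathfrak{S}_V \times \mathfrak{S}_E$ multiplies $\lambda_\Gamma(A)$ by $(-1)^{\iota_\Gamma(\sigma)}$. Summing over the group, which covers the orbit $S_\Gamma$ times, gives
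\begin{equation*}
S_\Gamma \sum_{\Gamma' \in [\Gamma]} \lambda_{\Gamma'}(A) \;=\; E! \; c_\Gamma \, \lambda_\Gamma(A) .
\end{equation*}
So $c_\Gamma \lambda_\Gamma(A)$ depends only on $[\Gamma]$, and collecting the terms of \eqref{eq:lab} by orbits gives \eqref{eq:main}. This completes the proof of theorem \ref{thm:main}. \qed

\medskip

The version with connected graphs follows as in \cite[\textsection 4.4]{gs}. Both $\lambda_\Gamma(A)$ and $c_\Gamma/V!$ are multiplicative over components, the second because a uniformly random ordering of the vertices orders the components independently. If $\Gamma$ consists of $m_j$ copies of each of the distinct connected graphs $\Gamma_j$, then $S_\Gamma=\prod_j m_j!\,S_{\Gamma_j}^{m_j}$. Therefore, with $\partial_y$ acting on $f$,
\begin{equation*}
B_f \;=\; \exp \Bigg( \sum_{\substack{\text{connected graphs } [\Gamma] \\ \text{with } E \geq 1}}
\eps^E \, \frac{c_\Gamma}{S_\Gamma} \, \lambda_\Gamma(A) \, \frac{\partial_y^V}{V!} \Bigg) f(y) \, \Bigg\vert_{y=A} .
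\end{equation*}


\section{Generalizations.} \label{sec:gen}

The same two lemmas give the following extensions, which are stated in \cite[\textsection 5]{gs}.

\subsection{Several commuting operators.}

Let $A=(A^1,\ldots,A^n)$ be symbols that commute under $\star$ and have real leading terms $A^l_0$. Let $\mathcal{A}$ be an algebra of smooth functions on $\rr^n$ that contains the polynomials. In place of \eqref{eq:had}, assume that $F=F(a)+\sum_l (y_l-a_l)F_l$ with $F_l \in \mathcal{A}$; this is true for $\mathcal{A}=\mathcal{C}^\infty(\rr^n)$. In place of \eqref{eq:hyp}, assume that $B_1=1$ and $B_{y_l F}=B_F \star A^l$. Then
\begin{equation*}
B_F \;=\; \sum_{\substack{\text{reduced} \\ \text{graphs } [\Gamma]}}
\eps^E \, \frac{c_\Gamma}{S_\Gamma} \sum_{l_1,\ldots,l_V}
\frac{\partial_{l_1} \cdots \partial_{l_V} F(A)}{V!} \;
P_\Gamma \langle A^{l_1},\ldots,A^{l_V} \rangle .
\end{equation*}

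To see this, define $W_w$ for a word $w=l_1 \ldots l_V$ like $W_V$, with $A^{l_j}$ at the vertex $j$. The proof of lemma \ref{lem:split} never used that the vertices carry the same symbol, so
\begin{equation*}
W_{wl}(U) \;=\; W_w(A^l \star U) - A^l \, W_w(U) .
\end{equation*}
The $n$ operations on $W_w$ given by the right hand side commute, because the $A^l$ commute both pointwise and under $\star$. So $W_w=W_\beta$ depends only on the multi--index $\beta$ that counts the letters of $w$, and
\begin{equation*}
G_F \;:=\; \sum_{w} \frac{\partial_{l_1} \cdots \partial_{l_V} F(A)}{V!} \, W_w
\;=\; \sum_\beta \frac{\partial^\beta F(A)}{\beta!} \, W_\beta .
\end{equation*}
The Leibniz rule gives $G_{y_l F}(U)=G_F(A^l \star U)$, as in \eqref{eq:leib}. The proof of lemma \ref{lem:uni} now ends with $r(F)=\sum_l (A^l_0-a_l)\,r(F_l)$. Finally, \textsection \ref{sec:unl} applies to the sum over $l_1,\ldots,l_V$, because $\partial_{l_1} \cdots \partial_{l_V} F$ is symmetric in its indices.

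\subsection{Other orderings.}

We reached \eqref{eq:lab} without using that $J$ is skew--symmetric. So \eqref{eq:lab} holds for every star product of the form \eqref{eq:moyal} with a constant matrix $J$. This includes the product given by standard ordering.


\appendix

\section{Two consequences.} \label{sec:app}

Neither of the following is used in the proof of theorem \ref{thm:main}.

\subsection{The resolvent.}

Let $\zeta \in \cc \setminus I$ and $f(y)=(\zeta-y)^{-1}$. Equation \eqref{eq:leib}, which involves no spectral theorem, gives
\begin{equation*}
G_f\big( (\zeta-A) \star U \big) \;=\; G_{(\zeta-y)f}(U) \;=\; U .
\end{equation*}
The leading term of $\zeta-A$ vanishes nowhere, so $\zeta-A$ has a two--sided inverse for $\star$. Taking this inverse as $U$, we find that it equals
\begin{equation*}
G_f(1) \;=\; \sum_{\substack{\text{reduced labeled} \\ \text{graphs } \Gamma}}
\frac{\eps^E}{E!} \; \frac{\lambda_\Gamma(A)}{(\zeta-A)^{V+1}} .
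\end{equation*}
This is the claim whose direct verification is left out of \cite[Appendix B]{gs}.

\subsection{Existence of a formal spectral theorem.}

For every $A$ as in \textsection \ref{sec:st}, the map $f \mapsto G_f(1)$ is a morphism from $\mathcal{C}^\infty(I)$ to the Moyal algebra that sends $1$ to $1$ and $y$ to $A$. By theorem \ref{thm:main}, it is the only one.

Indeed, the theorem applies to the algebra of polynomials, with $B_{y^n}=A^{\star n}$. So $G_1(1)=1$, $G_y(1)=A$, and
\begin{equation*}
G_{fg}(1) \;=\; G_f(1) \star G_g(1)
\end{equation*}
for polynomials $f$ and $g$. At a given point $z$ and a given order in $\hbar$, the two sides involve only finitely many derivatives of $f$ and $g$ at $A_0(z)$. Any such values are attained by polynomials, so the identity holds for all smooth $f$ and $g$.


\end{document}
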